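\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\Gout}{\Gamma_{\rm out}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{An analytic existence and nondegeneracy proof for Emden's equation on an unbounded L-shaped domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pacella, Plum and R\"utters showed by computer assistance that the Dirichlet problem for $-\Delta u=|u|^3$ on an unbounded $L$-shaped domain has a symmetric, nondegenerate, exponentially decaying solution of Morse index one. We give a short proof of this result which needs no numerical computation. A conformal map carries the problem to a straight strip, where it acquires a weight whose logarithm is odd in the transversal variable. Rearranging the even and odd parts of a function separately then yields a symmetric least energy solution. The same structure excludes antisymmetric solutions of the linearized equation, and two Pohozaev identities exclude symmetric ones.
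\end{abstract}

\section{Introduction}

We study the boundary value problem
\begin{equation}\label{bvp}
\left\{\begin{array}{rcll}
-\Delta u&=&|u|^3&\text{in }\Omega\\
u&=&0&\text{on }\partial\Omega
\end{array}\right.
\end{equation}
on the strip with a right-angled bend
\[
\Omega=((-1,\infty)\times(0,1))\cup((-1,0)\times(-\infty,1))\subset\R^2 .
\]
It arises as a limit problem for expanding tubular domains with corners. In smooth tubes, multibump solutions have been glued together from a solution on the straight cylinder \cite{DY,ACP}. To place a bump at a corner in the same way, one needs a solution of \eqref{bvp} which is nondegenerate and decays exponentially.

Such a solution was found by Pacella, Plum and R\"utters \cite{PPR}. Their proof combines a finite element approximation containing a corner singular function, a verified residual bound, and eigenvalue enclosures obtained by domain decomposition and a homotopy, using interval arithmetic on a parallel cluster. The asymptotics at infinity are then deduced from \cite{BN}. We know of no other proof.

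The main difficulty is nondegeneracy. Existence alone is accessible to variational methods; see \cite{KST,Shi} for domains with cylindrical ends and for bent strips. On bounded convex planar domains, nondegeneracy of least energy solutions goes back to Lin \cite{Lin}, and it has recently been extended to all positive solutions \cite{CLPZZ,BCDT}. These results do not apply to $\Omega$, which is neither bounded nor convex.

Our proof rests on one observation. The Schwarz--Christoffel map from a straight strip, with longitudinal variable $s$ and transversal variable $t$, turns \eqref{bvp} into $-\Delta v=\pi^{-2}e^{g}|v|^3$, where $g$ is odd in $t$ and $|g|$ decreases in $|s|$. The weight $e^g$ increases in $|s|$ on one half of the strip, so Steiner symmetrization of $v$ is of no direct use. However, it can be applied \emph{separately} to the parts of $v$ which are even and odd in $t$, since these see only the weights $\cosh g$ and $\sinh g$. This gives existence, symmetry and Morse index one at once. The same splitting shows that the linearization has no antisymmetric kernel.

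Several ingredients are known. The conformal map was used for the linear theory of bent waveguides by Sadurn\'i and Schleich \cite{SS}, and its parity in $t$ enters the small-angle expansion in \cite{Am}. Compactness through Steiner symmetry in a strip is due to Lions and Esteban \cite{Lio,Es}. The comparison in Subsection \ref{anti} is a form of polarization \cite{BS}. In Subsection \ref{sym} we adapt Lin's combination of Pohozaev identities with Courant's nodal domain argument \cite{Lin}, with symmetry taking the place of convexity. The separate rearrangement and the resulting sign argument for the antisymmetric kernel appear to be new.

Section \ref{sec:thm} states the theorem and the standard tools we use. Section \ref{sec:strip} introduces the conformal map, and Section \ref{sec:ex} constructs the solution. Nondegeneracy is proved in Section \ref{sec:nd}, and the decay in Section \ref{sec:decay}.

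\section{Existence and Nondegeneracy Theorem}\label{sec:thm}

By Poincar\'e's inequality we may use $\|\nabla\cdot\|_{L^2}$ as the norm of $H_0^1(\Omega)$. The reflection $\sigma(x,y)=(-y,-x)$ maps $\Omega$ onto itself. We call $\varphi$ \emph{symmetric} if $\varphi\circ\sigma=\varphi$, and \emph{antisymmetric} if $\varphi\circ\sigma=-\varphi$. The boundary $\partial\Omega$ has two components: $\Gin$, containing the re-entrant corner $(0,0)$, and $\Gout$, containing the corner $(-1,1)$.

For a positive solution $u$, the linearization and its bilinear form are
\[
L_u=-\Delta-3u^2:H_0^1(\Omega)\to H^{-1}(\Omega),\qquad
Q(\varphi,\eta)=\int_\Omega(\nabla\varphi\cdot\nabla\eta-3u^2\varphi\eta).
\]
We write $Q(\varphi)=Q(\varphi,\varphi)$. The Morse index of $u$ is the maximal dimension of a subspace on which $Q$ is negative definite.

\begin{theorem}\label{main}
Problem \eqref{bvp} has a positive solution $u\in H_0^1(\Omega)$ with the following properties.
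\begin{itemize}
\item[\rm(a)] $u$ is symmetric, has Morse index one, and attains its maximum on the segment joining the two corners.
\item[\rm(b)] $u$ is nondegenerate, i.e.\ $L_u:H_0^1(\Omega)\to H^{-1}(\Omega)$ is an isomorphism.
\item[\rm(c)] There is $\beta>0$ such that, as $x\to\infty$, uniformly in $y\in(0,1)$,
\begin{align*}
u(x,y)&=\bigl(\beta e^{-\pi x}+O(e^{-6x})\bigr)\sin\pi y,\\
u_x(x,y)&=\bigl(-\pi\beta e^{-\pi x}+O(e^{-6x})\bigr)\sin\pi y,
\end{align*}
and, as $y\to-\infty$, uniformly in $x\in(-1,0)$,
\begin{align*}
u(x,y)&=\bigl(\beta e^{\pi y}+O(e^{6y})\bigr)\sin\pi(x+1),\\
u_y(x,y)&=\bigl(\pi\beta e^{\pi y}+O(e^{6y})\bigr)\sin\pi(x+1).
\end{align*}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the existence, symmetry, nondegeneracy, Morse index and decay statements of \cite{PPR}, with a sharper remainder in (c). The method of \cite{PPR} also bounds the distance between the solution obtained there and a particular computed function. We do not reproduce this numerical enclosure, and we do not prove that the two solutions coincide. Ours is a least energy solution.
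\end{remark}

Let $\Sigma=\R\times(-\frac\pi2,\frac\pi2)$, with points $\zeta=s+it=(s,t)$. Besides elliptic regularity, the maximum principle and Hopf's lemma \cite{GT}, we use three classical facts.

\begin{itemize}
\item[(i)] \emph{Hardy's inequality.} For $f\in H_0^1(\Sigma)$ we have $\|f/\cos t\|_{L^2}\le C\|\nabla f\|_{L^2}$.

\item[(ii)] \emph{Steiner symmetrization} (see e.g.\ \cite{BS}). For $0\le f\in H_0^1(\Sigma)$ let $f^*(\cdot,t)$ be the symmetric decreasing rearrangement of $f(\cdot,t)$. Then $f^*\in H_0^1(\Sigma)$ and $\|\nabla f^*\|_{L^2}\le\|\nabla f\|_{L^2}$. Moreover, if $c(s,t)\ge0$ is even in $s$ and non-increasing in $|s|$, then for $0\le f_j\in H_0^1(\Sigma)$
\begin{equation}\label{HL}
\int_\Sigma c\,f_1f_2f_3f_4\le\int_\Sigma c\,f_1^*f_2^*f_3^*f_4^* .
\end{equation}
(For fixed $t$, the layer cake formula reduces \eqref{HL} to the fact that, among sets of given measures, centered intervals have the largest intersection.)

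\item[(iii)] \emph{Unique continuation} \cite{Ca}. Let $V$ be bounded. A weak solution of $-\Delta w=Vw$ in a planar domain which vanishes on a non-empty open subset vanishes identically.
\end{itemize}

\section{Transformation to a straight strip}\label{sec:strip}

The function $m(\zeta)=(e^\zeta+i)/(e^\zeta-i)$ maps $\Sigma$ onto the upper half-plane. Taking the square root in the first quadrant, we define
\[
F(\zeta)=\frac1\pi\int_{-i\pi/2}^{\zeta}\sqrt{m(\xi)}\,d\xi\qquad(\zeta\in\overline\Sigma).
\]

\begin{lemma}\label{conf}
$F$ maps $\Sigma$ conformally onto $\Omega$, the line $t=-\frac\pi2$ onto $\Gin$, and the line $t=\frac\pi2$ onto $\Gout$, the corners being $F(\mp i\pi/2)$. Moreover $F(-s,t)=\sigma(F(s,t))$, and
\begin{equation}\label{weight}
W:=|F'|^2=\pi^{-2}e^{g},\qquad g(s,t)=\frac12\log\frac{\cosh s+\sin t}{\cosh s-\sin t}.
\end{equation}
\end{lemma}

\begin{proof}
$F$ is continuous on $\overline\Sigma$. On the lower line $m=\tanh(s/2)$, and on the upper line $m=\coth(s/2)$. So on both lines $F'$ is positive for $s>0$ and a positive multiple of $i$ for $s<0$. Also, uniformly in $t$, $F'\to1/\pi$ as $s\to\infty$ and $F'\to i/\pi$ as $s\to-\infty$. Hence $F$ is proper, and $F(s,\frac\pi2)-F(s,-\frac\pi2)$ tends to $i$ and to $-1$, respectively. Since $F(-i\pi/2)=0$, the two lines are mapped onto $\Gin$ and $\Gout$.

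As $\operatorname{Re}F'>0$ in $\Sigma$, integration along a segment gives $F(\zeta_1)\ne F(\zeta_2)$ for distinct $\zeta_1\in\Sigma$, $\zeta_2\in\overline\Sigma$. So $F$ maps $\Sigma$ conformally onto a domain with boundary $\Gin\cup\Gout$, which must be $\Omega$. From $m(-\bar\zeta)=-\overline{m(\zeta)}$ we get $F(-\bar\zeta)=-i\,\overline{F(\zeta)}$, which is the stated symmetry. Finally, $|e^\zeta\pm i|^2=2e^s(\cosh s\pm\sin t)$ gives \eqref{weight}.
\end{proof}

The function $g$ is even in $s$, odd in $t$, and positive for $t>0$. Furthermore
\begin{equation}\label{gs}
g_s=-\frac{\sin t\,\sinh s}{\sinh^2s+\cos^2t}<0\qquad\text{for } s,t>0,
\end{equation}
and in all of $\Sigma$
\begin{equation}\label{gbounds}
e^{g}\le\frac2{\cos t},\qquad |g_s|\le\frac1{2\cos t}.
\end{equation}
By conformal invariance of the Dirichlet integral, $\varphi\mapsto\varphi\circ F$ is an isometry of $H_0^1(\Omega)$ onto $H_0^1(\Sigma)$. It turns symmetric (antisymmetric) functions into functions which are even (odd) in $s$, and the area element of $\Omega$ into $W\,ds\,dt$.

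\section{Construction of the solution}\label{sec:ex}

For $f\in H_0^1(\Sigma)$ let $N(f)=\int_\Sigma Wf^4$, and put
\[
M=\sup\{N(f):\ \|\nabla f\|_{L^2}\le1\}.
\]
Sobolev's inequality on $\Omega$ shows that $0<M<\infty$. Write $f=p+q$, where $p$ is even and $q$ is odd in $t$. Let $\mathcal C$ be the closed convex cone of those $f\in H_0^1(\Sigma)$ for which $p$ and $\sgn(t)\,q$ are non-negative, even in $s$, and non-increasing in $|s|$.

\begin{lemma}\label{exist}
$M$ is attained by a function in $\mathcal C$.
\end{lemma}

\begin{proof}
Since $g$ is odd in $t$,
\[
N(f)=\pi^{-2}\int_\Sigma\Bigl[(p^4+6p^2q^2+q^4)\cosh g+4(p^3q+pq^3)\sinh g\Bigr].
\]
Define
\[
f^\#=|p|^*+\sgn(t)\,|q|^* .
\]
Like $q$, the function $|q|^*$ has zero trace on $t=0$, because rearrangement preserves the $L^2$-norm on horizontal lines. So $f^\#\in\mathcal C$. Even and odd parts are orthogonal in $H_0^1(\Sigma)$, whence $\|\nabla f^\#\|_{L^2}\le\|\nabla f\|_{L^2}$. By \eqref{gs}, both $\cosh g$ and $|\sinh g|=\sgn(t)\sinh g$ are non-increasing in $|s|$. Applying \eqref{HL} to each monomial gives $N(f)\le N(f^\#)$. Thus there is a maximizing sequence $(f_n)$ in $\mathcal C$.

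Let $f\in\mathcal C$ with $\|\nabla f\|_{L^2}\le 1$. The function $h(s)=\int f^2\,dt=\int(p^2+q^2)\,dt$ is even and non-increasing in $|s|$, so $2|s|h(s)\le\|f\|_{L^2}^2\le1$. Together with $\max_tf^2\le\pi\int f_t^2\,dt$ this yields
\[
\int_{\{|s|>R\}}f^4\le\frac{\pi}{2R}.
\]
As $W$ is bounded for $|s|\ge1$, the contribution of $\{|s|>R\}$ to $N(f_n)$ is $O(1/R)$, uniformly in $n$. On the bounded set $F(\{|s|<R\})$, Rellich's theorem applies to $f_n\circ F^{-1}$. So a subsequence converges weakly to some $f\in\mathcal C$ with $\|\nabla f\|_{L^2}\le1$ and $N(f)=M$.
\end{proof}

Let $f\in\mathcal C$ be a maximizer. Then $|f|$ is one too, so both satisfy the Euler--Lagrange equation $-\Delta f=M^{-1}Wf^3$ and are smooth in $\Sigma$. By the strong maximum principle $|f|>0$, and since $f\ge0$ for $t>0$, we get $f>0$. Hence $v=M^{-1/2}f$ is even in $s$ and satisfies
\begin{gather}
-\Delta v=Wv^3\quad\text{in }\Sigma,\label{veq}\\
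0<v(s,-t)\le v(s,t)\le v(0,t)\quad\text{for }0\le t<\tfrac\pi2.\label{order}
\end{gather}
From now on $u=v\circ F^{-1}$. This is a positive symmetric solution of \eqref{bvp}.

\begin{lemma}\label{reg}
Let $w=u$ or $w\in\ker L_u$. Then $w$ is continuous on $\overline\Omega$, smooth on $\overline\Omega\setminus\{0\}$, and $|\nabla w(z)|\le C|z|^{-1/3}$ near $0$. Moreover, $u(z)\to0$ as $|z|\to\infty$.
\end{lemma}

\begin{proof}
By Sobolev's inequality, $\Delta w\in L^r(\Omega)$ for $2\le r<\infty$. Odd reflection across the sides of $\Omega$, performed twice at $(-1,1)$, preserves the equations $-\Delta u=u^3$ and $L_uw=0$. So interior regularity gives smoothness away from $0$, and the interior $H^2$-estimate on discs of fixed radius gives $u\to0$ at infinity.

Near $-i\pi/2$ the weight $W$ is bounded. Hence $\Delta(w\circ F)\in L^r$ there, and $w\circ F$ is $C^1$ up to the boundary. It remains to note that $|F'|$ and $|F|^{1/3}$ are both comparable to $|\zeta+i\pi/2|^{1/2}$ near this point.
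\end{proof}

In particular $u$ is bounded, and by \eqref{order} it attains its maximum on $F(\{s=0\})$, the segment joining the corners. The next lemma shows that its Morse index is one, and so completes the proof of Theorem \ref{main}(a).

\begin{lemma}\label{morse}
Let $Y=\{\varphi\in H_0^1(\Omega):\int_\Omega u^3\varphi=0\}$. Then $Q(u)<0$, $Q\ge0$ on $Y$, and
\begin{equation}\label{kernel}
\ker L_u=\{\varphi\in Y:\ Q(\varphi)\le0\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $E=\|\nabla u\|_{L^2}^2=\int_\Omega u^4=1/M$. For $\varphi\in Y$ we have $\int_\Omega\nabla u\cdot\nabla\varphi=0$, so the definition of $M$ gives
\[
\bigl(E+\eps^2\|\nabla\varphi\|_{L^2}^2\bigr)^2\ge E\int_\Omega(u+\eps\varphi)^4=E^2+6E\eps^2\int_\Omega u^2\varphi^2+O(\eps^3).
\]
Thus $Q(\varphi)\ge0$. Next, $Q(u,\eta)=-2\int_\Omega u^3\eta$ for all $\eta\in H_0^1(\Omega)$. This shows that $Q(u)<0$, that $\ker L_u\subset Y$, and that $H_0^1(\Omega)=\R u\oplus Y$ is a $Q$-orthogonal splitting. If $\varphi\in Y$ and $Q(\varphi)\le0$, then $Q(\varphi,\cdot)$ vanishes on $Y$ by the Cauchy--Schwarz inequality, and hence on the whole space. The other inclusion in \eqref{kernel} is now clear.
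\end{proof}

\section{Nondegeneracy of the solution}\label{sec:nd}

Since $u$ is bounded and tends to $0$ at infinity, $L_u$ is a compact perturbation of the isomorphism $-\Delta$. So for Theorem \ref{main}(b) it suffices to show that $\ker L_u=\{0\}$. As $L_u$ commutes with $\sigma$, we may treat antisymmetric and symmetric functions separately.

\subsection{Antisymmetric functions}\label{anti}

\begin{lemma}
If $\varphi\in\ker L_u$ is antisymmetric, then $\varphi=0$.
\end{lemma}

\begin{proof}
Let $\psi=\varphi\circ F$ and $V=Wv^2$. We write $\hat f(s,t)=f(s,-t)$. By \eqref{weight} and \eqref{order},
\begin{equation}\label{Vorder}
V>\hat V\quad\text{and}\quad Vv>\hat V\hat v\qquad\text{for }t>0.
\end{equation}

We first arrange that $\psi$ is ordered in the same way. Split $\psi=p+q$ into its even and odd parts in $t$. Both are odd in $s$, and
\[
\int_\Sigma V\psi^2=\int_{\{t>0\}}\bigl[(V+\hat V)(p^2+q^2)+2(V-\hat V)pq\bigr].
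\]
The function $\tilde\psi=\sgn(s)\bigl(|p|+\sgn(t)|q|\bigr)\in H_0^1(\Sigma)$ has the same Dirichlet integral as $\psi$, and $\int V\tilde\psi^2\ge\int V\psi^2$ by \eqref{Vorder}. So $\tilde\varphi=\tilde\psi\circ F^{-1}$ satisfies $Q(\tilde\varphi)\le0$. Being antisymmetric, it lies in $Y$, and hence in $\ker L_u$ by \eqref{kernel}. Replacing $\psi$ by $\tilde\psi$, we may therefore assume that
\begin{equation}\label{psiorder}
\psi\ge|\hat\psi|\qquad\text{for }s,t>0.
\end{equation}

By \eqref{gbounds} and Hardy's inequality, $Wv^3\in L^2(\Sigma)$. Hence $v\in H^2(\Sigma)$ and $v_s\in H_0^1(\Sigma)$. Differentiating \eqref{veq} gives
\[
-\Delta v_s-3Vv_s=g_sVv .
\]
The right-hand side is bounded in modulus by $Cv/\cos^2t$, so Hardy's inequality allows us to test with $\psi$. Since $-\Delta\psi=3V\psi$, the left-hand side contributes $0$. Using the parities of $g_s$ and $\psi$, we obtain
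\[
0=\int_\Sigma g_sVv\psi=2\int_{\{s,t>0\}}g_s\,\bigl(Vv\psi-\hat V\hat v\hat\psi\bigr).
\]
For $s,t>0$ we have $g_s<0$ by \eqref{gs}, while the last bracket is at least $(Vv-\hat V\hat v)\psi\ge0$ by \eqref{psiorder}. In view of the strict inequality in \eqref{Vorder}, $\psi=0$ for $s,t>0$. Now \eqref{psiorder} and oddness in $s$ give $\psi=0$.
\end{proof}

\subsection{Symmetric functions}\label{sym}

\begin{lemma}
If $\varphi\in\ker L_u$ is symmetric, then $\varphi=0$.
\end{lemma}

\begin{proof}
Suppose that $\varphi\ne0$. Since $\varphi\in Y$, it changes sign.

\emph{Step 1: The sets $\{\varphi>0\}$ and $\{\varphi<0\}$ are connected.} Suppose that one of them has two distinct components $D_1,D_2$. The functions $\varphi_j=\varphi\chi_{D_j}\in H_0^1(\Omega)$ have disjoint supports up to a null set, and $Q(\varphi_j)=Q(\varphi,\varphi_j)=0$. So $Q$ vanishes on their span. Some non-zero element of this span lies in $Y$, and hence in $\ker L_u$ by \eqref{kernel}. It vanishes on the open set where $\varphi$ has the opposite sign, contradicting unique continuation.

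\emph{Step 2: The outer normal derivative $\partial_\nu\varphi$ takes both signs on $\Gin$, and both signs on $\Gout$.} Let $z_0$ be one of the two corners and $X(z)=z-z_0$. Then $X\cdot\nu=0$ on the boundary component containing $z_0$, and $X\cdot\nu=1$ on the other one, which we call $\Gamma$. The vector field
\[
Z=(X\cdot\nabla u)\nabla\varphi+(X\cdot\nabla\varphi)\nabla u-(\nabla u\cdot\nabla\varphi-u^3\varphi)X
\]
satisfies
\[
\dive Z=(X\cdot\nabla u)(\Delta\varphi+3u^2\varphi)+(X\cdot\nabla\varphi)(\Delta u+u^3)+2u^3\varphi=2u^3\varphi,
\]
and $Z\cdot\nu=(X\cdot\nu)\,\partial_\nu u\,\partial_\nu\varphi$ on $\partial\Omega$.

We apply the divergence theorem on $(\Omega\cap(-R,R)^2)\setminus B_\eps(0)$. By Lemma \ref{reg}, the circular arc contributes $O(\eps^{1/3})$. The two cross-sections of the arms contribute at most $CR\,e(R)$, where $e(R)$ is the integral of $|\nabla u|^2+|\nabla\varphi|^2+|u^3\varphi|$ over them. Since $e\in L^1(1,\infty)$, there are $R_n\to\infty$ with $R_ne(R_n)\to0$. Therefore
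\[
\lim_{n\to\infty}\int_{\Gamma\cap(-R_n,R_n)^2}\partial_\nu u\,\partial_\nu\varphi=2\int_\Omega u^3\varphi=0 .
\]
By Hopf's lemma, $\partial_\nu u<0$ away from the corners. If $\partial_\nu\varphi$ did not take both signs on $\Gamma$, it would thus vanish on $\Gamma$. Extending $\varphi$ by zero across a straight piece of $\Gamma$ would then contradict unique continuation. Both choices of $z_0$ together give the claim.

\emph{Step 3.} The function $\psi=\varphi\circ F$ is even in $s$, and $F$ extends conformally across $\partial\Sigma\setminus\{\pm i\pi/2\}$. By Step 2, after replacing $\psi$ by $-\psi$ if necessary, there are $0<s_1<s_2$ such that $\psi>0$ just below $(s_1,\frac\pi2)$ and $\psi<0$ just below both points $(\pm s_2,\frac\pi2)$. Also by Step 2, $\psi>0$ just above some point $(s_3,-\frac\pi2)$.

By Step 1, the points $(s_1,\frac\pi2)$ and $(s_3,-\frac\pi2)$ can be joined by a simple polygonal arc which, apart from its endpoints, lies in $\{\psi>0\}$. This arc cuts $\Sigma$ into a left and a right part. Since $-s_2<s_1<s_2$, both parts meet $\{\psi<0\}$. This contradicts Step 1.
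\end{proof}

Theorem \ref{main}(b) is proved.

\section{Decay at infinity}\label{sec:decay}

By symmetry it suffices to prove Theorem \ref{main}(c) for $x\to\infty$.

We start with a rough bound. The function $B=e^{-2x}\cos(3y-\frac32)$ is positive for $0\le y\le1$ and satisfies $-\Delta B=5B$. Choose $x_0\ge1$ with $u^2\le5$ for $x\ge x_0$, and $C$ with $u\le CB$ for $x=x_0$. On the half-strip $\{x>x_0\}$, the function $w=(u-CB)^+$ lies in $H_0^1$. Testing $-\Delta(u-CB)\le5(u-CB)$ with it gives
\[
\pi^2\int w^2\le\int|\nabla w|^2\le5\int w^2 .
\]
So $w=0$, i.e.\ $u=O(e^{-2x})$.

Now extend $u$ from $(0,\infty)\times(0,1)$ to the half-plane $x>0$ as an odd, $2$-periodic function of $y$. It solves $-\Delta u=u^3$, so by interior estimates every derivative of $u$ is $O(e^{-2x})$ for $x\ge1$. Hence every derivative of $u^3$ is $O(e^{-6x})$. Writing
\[
u=\sum_{k\ge1}a_k(x)\sin k\pi y,\qquad u^3=\sum_{k\ge1}b_k(x)\sin k\pi y,
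\]
we obtain, for $x\ge1$ and with $C$ independent of $k$,
\[
-a_k''+k^2\pi^2a_k=b_k,\qquad |b_k|\le Ck^{-5}e^{-6x},\qquad |a_k|+|a_k'|\le Ck^{-5}e^{-2x}.
\]

For $k\ge2$ we have $k^2\pi^2-36>1$, so the maximum principle on $[1,\infty)$ improves the bound on $a_k$ to $|a_k|\le Ck^{-5}e^{-6x}$. The equation then gives $|a_k''|\le Ck^{-3}e^{-6x}$, and integration from infinity gives the same bound for $a_k'$. Since $|\sin k\pi y|\le k\sin\pi y$ for $0\le y\le1$, the modes $k\ge2$ contribute $O(e^{-6x})\sin\pi y$ to both $u$ and $u_x$.

For $k=1$, the functions $a_1$ and $b_1$ are positive because $u$ is. Integrating $\bigl(e^{-\pi x}(a_1'+\pi a_1)\bigr)'=-e^{-\pi x}b_1$ from infinity yields
\[
0<a_1'(x)+\pi a_1(x)=\int_x^\infty e^{\pi(x-\xi)}b_1(\xi)\,d\xi=O(e^{-6x}).
\]
So $e^{\pi x}a_1$ is positive and increasing, with derivative $O(e^{(\pi-6)x})$. It therefore has a finite limit $\beta>0$, and
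\[
a_1=\beta e^{-\pi x}+O(e^{-6x}),\qquad a_1'=-\pi\beta e^{-\pi x}+O(e^{-6x}).
\]
This proves (c) and completes the proof of Theorem \ref{main}.\qed

\end{document}
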